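\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FA}{\mathbb A}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\M}{\mathscr M}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\w}{\underline w}
\newcommand{\one}{\mathsf 1}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
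\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{Hecke categories and arc algebras of orthogonal roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an arc algebra over $\ZZ[t]$ to every simply laced parabolic Coxeter system and prove that it is isomorphic to the minuscule part of the anti-spherical Hecke category. This describes the entire category for every Hermitian symmetric pair. We give one presentation by quiver and relations for all of these algebras and determine the submodule lattices of their Verma modules.
\end{abstract}
\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials of Grassmannians govern two families of diagram algebras: the extended Khovanov arc algebras \cite{BS} and the basic algebras of the anti-spherical Hecke categories of $(S_{m+n},S_m\times S_n)$. Bowman, De Visscher, Hazi and Stroppel \cite{BDHS} proved that the two families are isomorphic, and found a presentation by quiver and relations. Mills \cite{Mi1,Mi2} has since done the same for $(D_n,A_{n-1})$ and the arc algebras of Ehrig and Stroppel \cite{ES}. Each proof uses planar combinatorics particular to its type. Both work over an integral domain containing $\sqrt{-1}$, and both set every leftmost barbell equal to zero.

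In this paper we replace cups by mutually orthogonal roots. This gives a single proof for all Hermitian symmetric pairs, including those of types $E_6$ and $E_7$, and it applies to arbitrary simply laced Coxeter groups, finite or not. We keep the leftmost barbell as a parameter $t$ and work over $\ZZ[t]$. By base change, the isomorphisms and presentations hold over every commutative ring and for every value of $t$.

\subsection{The isomorphism theorem}
Let $(W,P)$ be a simply laced parabolic Coxeter system. Among its minimal coset representatives are the minuscule elements of Peterson, whose heaps are Proctor's $d$-complete posets \cite{Pro,St2}. Let $\HH_{(W,P)}$ be the algebra of morphisms between the corresponding objects of the anti-spherical Hecke category. For a simply laced Hermitian symmetric pair every representative is minuscule, and $\HH_{(W,P)}$ is the basic algebra of the whole category.

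In Definition~\ref{arcdef} we define an arc algebra $\KK_{(W,P)}$ by a closed formula involving only the root system. Let $\FA$ be the Frobenius algebra $\ZZ[t][X]/(X^2-tX)$.

\begin{thmA}
For every simply laced parabolic Coxeter system, $\HH_{(W,P)}\cong\KK_{(W,P)}$ as graded $\ZZ[t]$-algebras. Moreover:
\begin{enumerate}
\item For every Hermitian symmetric pair, simply laced or not, the basic algebra of the anti-spherical Hecke category is one of these arc algebras. Each non-zero morphism space between indecomposable objects is a shifted tensor power of $\FA$, with one factor for each circle.
\item For $(S_{m+n},S_m\times S_n)$, both algebras are isomorphic to the extended Khovanov arc algebra built from $\FA$.
\end{enumerate}
\end{thmA}

Setting $t=0$ in (2) gives \cite[Theorem A]{BDHS} over every commutative ring. For $(D_n,A_{n-1})$, with $t=0$ and over an integral domain containing $\sqrt{-1}$, the theorem of \cite{Mi2} identifies our arc algebra with that of \cite{ES}.

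Orthogonal roots were used by Enright and Shelton \cite{EnS} to describe the composition factors of Verma modules for Hermitian symmetric pairs; see also \cite{Boe,Bre}. Independence of the characteristic for these pairs is proved in \cite{BDHN,Bai}. We use orthogonal roots to describe the multiplication. Our method is to invert $t$. For Hecke categories this is the localisation of \cite{EW2,LW}, and for arc algebras it is Lee's passage to a basis of idempotents \cite{Lee,Kho}. We then compute every light leaf exactly.

\subsection{Quiver and relations for Hecke categories}
The cups of a minuscule weight form a forest. The relations of $\HH_{(W,P)}$ depend only on these forests and on the heights of the roots.

\begin{thmB}
For every simply laced parabolic Coxeter system, $\HH_{(W,P)}$ is the path algebra over $\ZZ[t]$ of the quiver with a pair of opposite arrows for each cup, modulo the degree two relations \eqref{selfdual} to \eqref{adjacent} and their duals.
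\end{thmB}

At $t=0$ this recovers the presentations of \cite{BDHS,Mi1}, whose names for the relations we keep. Presentations of the arc algebras of types $A$ and $D$ also appear in \cite{BW,Gri}.

\begin{thmC}
Let $\Bbbk$ be a field and $t=0$. The submodules of a Verma module for $\HH_{(W,P)}$ correspond to the successor-closed sets of vertices of an explicit directed graph, which does not depend on $\Bbbk$.
\end{thmC}

This extends \cite[Theorem C]{BDHS}. For Hermitian symmetric pairs over $\mathbb C$, the filtrations of Verma modules were studied in \cite{CIS}.

Some restriction on the elements is unavoidable. Theorem A forces the $p$-Kazhdan--Lusztig polynomials to be independent of $p$, and this fails in general, already for symmetric groups \cite{Wil}. We do not claim that the minuscule elements are the largest possible class. The description of morphism spaces by tensor powers of $\FA$ is proved only for Hermitian symmetric pairs.

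\subsection{Structure of the paper}
Section 2 develops the combinatorics of cups and circles, and Section 3 defines the two algebras. In Section 4 we evaluate the light leaves and obtain the isomorphism. Sections 5 and 6 prove Theorems B and C. Section 7 proves parts (1) and (2) of Theorem A.

\section{The combinatorics of cups and circles}

\subsection{Cosets, weights and paths}
Let $(W,S)$ be a Coxeter system of finite rank with $m_{sr}\in\{2,3\}$ for $s\ne r$, and let $P$ be generated by $S_P\subseteq S$. Take the lattice with basis $\{\Lambda\}\cup\{\alpha_s\mid s\in S\}$. Give it the symmetric form in which $(\alpha_s,\alpha_r)$ is the Cartan matrix, $(\Lambda,\Lambda)=0$, and $(\Lambda,\alpha_s)$ is $0$ for $s\in S_P$ and $1$ otherwise. Then $W$ acts by $s(v)=v-(v,\alpha_s)\alpha_s$. The {\sf roots} are the conjugates of the $\alpha_s$, and the {\sf weights} are the conjugates of $\Lambda$.

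The map $w\mapsto w^{-1}\Lambda$ identifies the minimal coset representatives ${}^PW$ with the weights, and we transport the length $\ell$ and reduced words along it. If $w$ corresponds to $\la$, then $ws\in{}^PW$ exactly when $(\la,\alpha_s)\neq0$, and in that case $ws>w$ exactly when $(\la,\alpha_s)>0$.

\begin{lem}\label{definite}
If $\ka\ne\la$ are weights, then $(\ka-\la,\ka-\la)>0$.
\end{lem}
\begin{proof}
By invariance we may take $\ka=\Lambda$. Then $\Lambda-\la=\sum c_s\alpha_s$ with all $c_s\geq0$, and $c_s>0$ when $s\notin S_P$ is the first letter of a reduced word for $\la$. The norm equals $2(\Lambda,\Lambda-\la)=2\sum_{s\notin S_P}c_s$.
\end{proof}

A weight $\mu$ is {\sf minuscule} if $(\mu,\theta)\geq-1$ for every positive root $\theta$. Let $\M$ be the set of minuscule weights. Since $s$ permutes the positive roots other than $\alpha_s$, if $(\la,\alpha_s)=1$ then $\la\in\M$ if and only if $s\la\in\M$. So $\M$ consists of the weights reached from $\Lambda$ by steps $\la\mapsto\la-\alpha_s$ with $(\la,\alpha_s)=1$, and $\ell(\mu)=\hgt(\Lambda-\mu)$. If $s\neq r$ and $(\mu,\alpha_s)=(\mu,\alpha_r)=-1$, then $\alpha_s+\alpha_r$ is not a root, so $s$ and $r$ commute. By induction, any two reduced words for $\mu\in\M$ differ by commutations.

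We call $(W,P)$ a {\sf Hermitian symmetric pair} if the root system is finite and irreducible, and $S\setminus S_P$ is a single node which has coefficient $1$ in the highest root. In this case $|(\la,\theta)|\leq1$ for all weights $\la$ and roots $\theta$, so every weight is minuscule.

A {\sf path} for a word $\w=s_1\cdots s_k$ is a sequence of weights $\Lambda=\la_0,\la_1,\dots,\la_k$ with $(\la_{i-1},\alpha_{s_i})\ne0$ and $\la_i\in\{\la_{i-1},s_i\la_{i-1}\}$. Put
\[x_i=(\la_{i-1},\alpha_{s_i}),\qquad y_i=(\la_i,\alpha_{s_i}).\]
These numbers will be $\pm1$ in all the paths that we use. The $i$th step has type U1, U0, D0 or D1 according as $(x_i,y_i)$ is $(1,-1)$, $(1,1)$, $(-1,-1)$ or $(-1,1)$. The {\sf defect} of the path is $\frac12\sum(x_i+y_i)$.

\subsection{Cups}
The {\sf breadth} of a positive root $\beta$ of odd height is $b(\beta)=\frac12(\hgt\beta+1)$.

\begin{prop}\label{cups}
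Each $\mu\in\M$ has a set $C(\mu)$ of mutually orthogonal positive roots $\beta$, of odd height and with $(\mu,\beta)=-1$, such that the following hold for any reduced word $\w$ for $\mu$.
\begin{enumerate}
\item Taking endpoints is a bijection from the paths for $\w$ to
\[Q(\mu)=\Big\{\mu+\sum_{\beta\in F}\beta\ \Big|\ F\subseteq C(\mu)\Big\},\]
and $Q(\mu)\subseteq\M$.
\item Regard $x_i$ and $y_i$ as functions of the endpoint $\ka$. For each $\beta\in C(\mu)$, exactly $b(\beta)$ of the $y_i$ equal $(\ka,\beta)$ and exactly $b(\beta)-1$ of the $x_i$ equal $-(\ka,\beta)$. The remaining $y_i$ equal $-1$ and the remaining $x_i$ equal $1$.
\item Suppose $\mu=\mu'-\alpha$ with $\alpha=\alpha_s$ and $(\mu',\alpha)=1$. Then $j\leq2$ elements of $C(\mu')$ are not orthogonal to $\alpha$, and each pairs with $\alpha$ to give $-1$. To obtain $C(\mu)$, delete these and insert $\alpha$; if there are two of them, $\beta_1$ and $\beta_2$, insert $\alpha+\beta_1+\beta_2$ as well.
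\end{enumerate}
\end{prop}
\begin{proof}
Put $C(\Lambda)=\emptyset$ and argue by induction, with $s$ the last letter of $\w$. For $\beta\in C(\mu')$ we have $-1\leq(\mu,\beta)=-1-(\alpha,\beta)$, so $(\alpha,\beta)\leq0$. The weight $\mu'+\sum_{\beta\in C(\mu')}\beta$ is minuscule, so $\sum_\beta(\alpha,\beta)\geq-2$. If $(\alpha,\beta)=-2$, then the distinct weights $\mu$ and $\mu'+\beta$ differ by a vector of norm zero, against Lemma~\ref{definite}. This proves the first assertion of (3). Define $C(\mu)$ by the second.

The paths for $\w$ end at the weights $\ka'$ and $s\ka'$, where $\ka'\in Q(\mu')$ and $(\ka',\alpha)\neq0$. This pairing is $\pm1$, so the endpoints are minuscule. The new function $y_k$ is $(\ka,\alpha)$, as required by $b(\alpha)=1$. Roots in $C(\mu')$ orthogonal to $\alpha$ are unaffected. There are three cases.

If $j=0$, every $\ka'$ survives and $x_k=1$. If $j=1$, with root $\beta$, the survivors are those with $(\ka',\beta)=-1$. Then $x_k=1$, and the functions which belonged to $\beta$ become the stated constants.

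If $j=2$, the survivors are those with $(\ka',\beta_1)=(\ka',\beta_2)$. The root $\gamma=\alpha+\beta_1+\beta_2$ is orthogonal to $\alpha$, and $(\ka,\gamma)=(\ka',\beta_1)=-x_k$. So $\gamma$ receives $b(\beta_1)+b(\beta_2)=b(\gamma)$ of the $y_i$ and $b(\gamma)-1$ of the $x_i$.

In each case the endpoints are distinct and make up $Q(\mu)$. Commuting two letters does not change the set of endpoints, and $C(\mu)$ is the set of roots $\beta$ with $\mu+\beta\in Q(\mu)$. Hence $C(\mu)$ is independent of $\w$.
\end{proof}

We call the elements of $C(\mu)$ the {\sf cups} of $\mu$. A cup $\beta$ is {\sf clockwise} in $\ka\in Q(\mu)$ if $(\ka,\beta)=1$, and {\sf anticlockwise} otherwise. Write $F(\mu,\ka)$ for the set of clockwise cups and $\deg(\mu,\ka)$ for its size. By (2), $\deg(\mu,\ka)$ is the defect of the path to $\ka$. Every element of $Q(\mu)$ other than $\mu$ is shorter than $\mu$. In the situation of (3), each $\ka\in Q(\mu)$ has a {\sf predecessor} $\ka'$, the unique element of $\{\ka,s\ka\}\cap Q(\mu')$.

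\begin{eg}\label{typeA}
For $(S_{m+n},S_m\times S_n)$, weights are sequences of $m$ symbols $\wedge$ and $n$ symbols $\vee$, with $\Lambda=\wedge^m\vee^n$. A positive root is a pair of positions $p<q$. Its pairing with a weight is $1$ on $\wedge\vee$ and $-1$ on $\vee\wedge$. Part (3) is the action of a Temperley--Lieb generator, so $C(\mu)$ is the set of cups in the usual diagram $\underline\mu$.
\end{eg}

\begin{eg}
Let $W$ have type $D_4$ with central node $0$, and let $S_P=\{s_1,s_2,s_3\}$. This pair is not Hermitian, and $12$ of its $24$ weights are minuscule. The cups of $s_0s_1s_2s_3$ are $\alpha_1,\alpha_2,\alpha_3$. Those of $s_0s_1s_2s_0$ are $\alpha_0$ and $\alpha_0+\alpha_1+\alpha_2$.
\end{eg}

\subsection{Circles}
Let $\la\in Q(\mu)\cap Q(\nu)$, and assume that either $\la=\nu$ or $(W,P)$ is Hermitian. For a cup $\beta$ of $\mu$ or $\nu$ put $\hat\beta=-(\la,\beta)\beta$. The elements of $Q(\mu)$, respectively $Q(\nu)$, are obtained by adding subsets of these roots to $\la$. For $\beta\in C(\mu)$ and $\gamma\in C(\nu)$, either assumption gives $(\la+\hat\beta,\hat\gamma)\geq-1$, that is, $(\hat\beta,\hat\gamma)\geq0$.

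Form a bipartite graph on $C(\mu)\sqcup C(\nu)$ by joining $\beta$ to $\gamma$ with $(\hat\beta,\hat\gamma)$ edges. A {\sf circle} of $(\mu,\nu)$ is a connected component in which every vertex has valency two.

\begin{lem}\label{circles}
A circle with vertex set $I\sqcup J$ satisfies $|I|=|J|$ and $\sum_I\hat\beta=\sum_J\hat\gamma$. If there are $c$ circles, then $Q(\mu)\cap Q(\nu)$ consists of the $2^c$ weights obtained from $\la$ by adding these vectors for a subset of the circles.
\end{lem}
\begin{proof}
A circle has $2|I|=2|J|$ edges. So the difference of the weights $\la+\sum_I\hat\beta$ and $\la+\sum_J\hat\gamma$ has norm zero, and they are equal by Lemma~\ref{definite}. Conversely, suppose $\sum_I\hat\beta=\sum_J\hat\gamma$ for some subsets $I$ and $J$. Pairing with each $\hat\beta$ shows that a cup of $\mu$ has two edges into $J$ if it lies in $I$, and none otherwise. The same holds with the roles exchanged. Hence $I\sqcup J$ is a union of circles.
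\end{proof}

\begin{prop}\label{key}
Let $\la\in Q(\mu)$.
\begin{enumerate}
\item Each circle of $(\mu,\la)$ contains exactly one cup of $\mu$ that is anticlockwise in $\la$, and each such cup lies on a circle.
\item Let $\mu=\mu'-\alpha$ as above, and let $\ka\in Q(\mu)\cap Q(\la)$. Then the predecessors satisfy $\ka'\in Q(\la')$. If the step from $\la'$ to $\la$ has type {\rm U0}, then $\ka=\ka'$.
\item If $\ka$ is obtained from $\la$ by adding $c$ circles, then $\deg(\mu,\ka)+\deg(\la,\ka)=\deg(\mu,\la)+2c$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $a$ be the number of cups of $\mu$ that are anticlockwise in $\la$. The vector of a circle is a sum of cups of $\la$, which are positive roots, so each circle contains one of these $a$ cups. Therefore $|Q(\mu)\cap Q(\la)|\leq2^a$, with equality if and only if (1) holds. In that case the intersection is parametrised by the orientations of these $a$ cups.

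We prove (1) and (2) by induction, by exhibiting $2^a$ elements of the intersection, all satisfying (2). The case $\mu=\Lambda$ is trivial. Let $Z=Q(\mu')\cap Q(\la')$, of size $2^{a'}$, and let $Z^\times$ be the set of $\ka'\in Z$ with $(\ka',\alpha)\ne0$. The elements listed below are distinct because they are the endpoints of distinct paths.

Suppose $(\la',\alpha)=1$. The $j$ cups of $\mu'$ not orthogonal to $\alpha$ are then anticlockwise in $\la'$. By the parametrisation of $Z$, we have $|Z^\times|=2^{a'}$ if $j=0$, and $|Z^\times|=2^{a'-1}$ otherwise. For a U1 step, $a=a'+1$ if $j=0$, and $a=a'$ otherwise. Applying Proposition~\ref{cups} to $\la=\la'-\alpha$ shows that $Z^\times\cup sZ^\times$ lies in the intersection, and this set has $2^a$ elements. For a U0 step, $a$ is smaller by one, and we take $Z^\times$.

Suppose $(\la',\alpha)=-1$. Then $j=2$ and both cups are clockwise in $\la'$. Since $\alpha\in C(\la')$, the set $Q(\la')$ is stable under $s$ and $Z^\times=Z$. For a D0 step, $a=a'+1$ and we take $Z\cup sZ$. For a D1 step, $a=a'$ and $\la'=\la-\alpha$. For each $\ka'\in Z$ we take the one element of $\{\ka',s\ka'\}$ that lies in $Q(\la)$.

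For (3), adding a circle with $|I|=|J|=k$ changes $\deg(\mu,-)$ by $1-(k-1)$ and $\deg(\la,-)$ by $k$.
\end{proof}

\subsection{Parents}
Apply Proposition~\ref{key} to $\la=\mu+\beta$, where $\beta\in C(\mu)$. A circle not containing $\beta$ consists of two copies of a root in $C(\mu)\cap C(\la)$. We call these common cups {\sf old}, and the other cups of $\la$ {\sf new}.

If $\beta$ lies on a circle, that circle contains one further cup $\pi(\beta)$ of $\mu$, the {\sf parent} of $\beta$. It also contains two new cups $\gamma_1,\gamma_2$ of $\la$, and
\begin{equation}\label{parent}
\pi(\beta)=\beta+\gamma_1+\gamma_2 .
\end{equation}
In particular, a parent has greater height than its child. We have the following.
\begin{itemize}
\item[(P1)] The old cups are the cups of $\mu$ other than $\beta$ and $\pi(\beta)$.
\item[(P2)] A weight $\ka\in Q(\mu)$ lies in $Q(\la)$ if and only if $\beta$ and $\pi(\beta)$ have opposite orientations in $\ka$. A missing parent counts as anticlockwise.
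\item[(P3)] A weight $\ka\in Q(\la)$ lies in $Q(\mu)$ if and only if $\gamma_1$ and $\gamma_2$, when they exist, have the same orientation in $\ka$, and all other new cups are anticlockwise.
\end{itemize}

\begin{lem}\label{degtwo}
If $\mu\neq\nu$, then at most one $\ka\in Q(\mu)\cap Q(\nu)$ has $\deg(\mu,\ka)+\deg(\nu,\ka)=2$.
\end{lem}
\begin{proof}
If $\nu\in Q(\mu)$ or $\mu\in Q(\nu)$, use Proposition~\ref{key}(3). Otherwise, suppose that $\ka_i=\mu+\beta_i=\nu+\delta_i$, for $i=1,2$, are two such weights. Then $\beta_2-\beta_1=\delta_2-\delta_1$, and we may assume that this vector has height at most zero. By (P1), $\beta_2$ and $\delta_2$ are cups of $\ka_1$. They are distinct because $\mu\neq\nu$, so they are orthogonal. Pairing with $\beta_2$ gives $(\delta_1,\beta_2)=-2$. The weights $\nu$ and $\ka_1+\beta_2$ now differ by the non-zero vector $\delta_1+\beta_2$ of norm zero, against Lemma~\ref{definite}.
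\end{proof}

\section{The diagrammatic algebras}

\subsection{The Hecke categories}\label{hecke}
Let $\mathfrak h^*$ be the lattice with basis $\{\alpha_s,\varpi_s\mid s\in S\}$. The coroot $\alpha_s^\vee$ takes the Cartan matrix values on the $\alpha_r$ and the value $\delta_{sr}$ on $\varpi_r$. Put $R=\operatorname{Sym}\mathfrak h^*$. We view $\Lambda$ as the element of $\mathfrak h$ that is $1$ on $\alpha_s$ for $s\notin S_P$ and $0$ on the other basis vectors. Its orbit is identified with the set of weights, and $\alpha_s(\la)=(\la,\alpha_s)$.

Let $\mathcal D$ be the diagrammatic Hecke category \cite{EW1} of this realisation over $\ZZ$, with objects $B_{\w}$ indexed by words. Let $t$ have degree $2$. The {\sf anti-spherical category} $\N$ is obtained by evaluating polynomials in the leftmost region at $t\Lambda$, and killing all words that begin with a letter of $S_P$. It is linear over $\ZZ[t]$. Setting $t=0$ gives the cyclotomic quotient studied in \cite{BDHN,BDHS,Mi1}. Flipping diagrams defines a duality $*$.

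A path for $\w$ has a {\sf light leaf}. This is a morphism from $B_{\w}$ to the object of a reduced word for the endpoint, and its degree is the defect. It is built one step at a time. After tensoring the previous leaf with the strand $s$, one applies the identity for U1, a spot for U0, a fork for D0, and a fork followed by a spot for D1. Braid vertices are inserted to change reduced words. For minuscule weights only crossings of commuting colours are needed. A {\sf double leaf} is the light leaf of one path followed by the dual leaf of another path with the same endpoint.

We use two results from the literature.
\begin{itemize}
\item[(H1)] The double leaves span the morphism spaces of $\N$ over $\ZZ[t]$. Over a field, the indecomposable objects of the Karoubi envelope are labelled up to shift by the weights, and the object labelled by $\mu$ is a summand of $B_{\w}$ for $\w$ a reduced word for $\mu$. See \cite[Theorem 5.3]{LW}, and \cite[Section 4]{Haz} for arbitrary coefficients.
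\item[(H2)] Over $\QQ$ there is a monoidal functor from $\mathcal D$ to $R$-bimodules with $B_s\mapsto R\otimes_{R^s}R$. The spot is multiplication and its dual is $1\mapsto\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$. The fork is $f\otimes g\otimes h\mapsto f\partial_s(g)\otimes h$ and its dual is $f\otimes h\mapsto f\otimes1\otimes h$. A crossing of commuting colours fixes $1\otimes1\otimes1$. See \cite{EW1,EW2}.
\end{itemize}

For each $\mu\in\M$ fix a reduced word, with object $B_\mu$. We set
\[\HH_{(W,P)}=\bigoplus_{\mu,\nu\in\M}\Hom_\N(B_\nu,B_\mu).\]
This is a locally unital algebra, with idempotents $\one_\mu$.

The next proposition is a form of the localisation of \cite{LW}. We include a proof because we need the exact coefficients.

\begin{prop}\label{local}
There is a functor $V$ from $\N$ to $\QQ(t)$-vector spaces such that $V(B_{\w})$ has the paths for $\w$ as a basis. Morphisms preserve endpoints, and the generators act locally on paths as follows:
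\begin{align*}
\text{spot: }&(\la,\la)\mapsto(\la),\quad(\la,s\la)\mapsto0,
&\text{dual spot: }&(\la)\mapsto t(\la,\alpha_s)\cdot(\la,\la),\\
\text{fork: }&(\la,\eta,\ka)\mapsto \frac{1}{t(\eta,\alpha_s)}\cdot(\la,\ka),
&\text{dual fork: }&(\la,\ka)\mapsto\sum_{\eta\in\{\la,s\la\}}(\la,\eta,\ka).
\end{align*}
A crossing of commuting colours interchanges the two steps.
\end{prop}
\begin{proof}
Let $R$ act on $\QQ(t)$ by evaluation at $t\Lambda$. Using (H2), form the finite-dimensional module $\QQ(t)\otimes_RB_{\w}$ over $\QQ(t)\otimes R$. For any such module $M$, let $V(M)$ be the image of its socle in its head. This is an additive functor.

Suppose $M$ is supported at $t\la$. If $(\la,\alpha_s)\ne0$, then $M\otimes_{R^s}R$ is the direct sum of $M$ and its twist by $s$. If $(\la,\alpha_s)=0$, write it as $(M\otimes1)\oplus(M\otimes\alpha_s)$. Its socle is killed by $\alpha_s$, so lies in $M\otimes\alpha_s$ and hence in the radical. Thus $V(M\otimes_{R^s}R)=0$ in this case.

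By induction, $\QQ(t)\otimes_RB_{\w}$ is the direct sum of one line for each path and a module killed by $V$. The coordinate of $f_0\otimes\dots\otimes f_k$ on the line of a path is $\prod f_i(t\la_i)$. The stated formulas now follow from (H2) and the identity
\[\partial_s(g)(t\la)=\sum_{\eta\in\{\la,s\la\}}\frac{g(t\eta)}{t(\eta,\alpha_s)}.\]
Words beginning in $S_P$ have no paths, so the functor descends to $\N$.
\end{proof}

\subsection{The arc algebras}
For $\mu,\nu\in\M$, let $\A_{\mu\nu}$ be the module of functions $Q(\mu)\cap Q(\nu)\to\ZZ[t^{\pm1}]$. The product of $f\in\A_{\mu\nu}$ and $g\in\A_{\nu\rho}$ is the element of $\A_{\mu\rho}$ given by
\[(fg)(\ka)=\begin{cases}f(\ka)g(\ka)&\text{if }\ka\in Q(\nu),\\0&\text{otherwise.}\end{cases}\]
Thus $\A=\bigoplus\A_{\mu\nu}$ is an associative algebra, with one matrix block for each $\ka$. An element of $\A_{\mu\nu}$ with values in $\ZZ t^j$ is given degree $2j+\ell(\nu)-\ell(\mu)$.

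\begin{defn}\label{arcdef}
For $\la\in Q(\mu)$ define $D^\mu_\la\in\A_{\mu\la}$ and $D^\la_\mu\in\A_{\la\mu}$ by
\begin{equation}\label{formula}
D^\mu_\la(\ka)=\prod_{\beta\in F(\mu,\la)}\big(t(\ka,\beta)\big)^{b(\beta)},\qquad
D^\la_\mu(\ka)=\prod_{\beta\in F(\mu,\la)}\big(-t(\ka,\beta)\big)^{1-b(\beta)}.
\end{equation}
The {\sf arc algebra} $\KK_{(W,P)}$ is the $\ZZ[t]$-span in $\A$ of the {\sf arc diagrams}
\[\underline\mu\la\overline\nu=D^\mu_\la D^\la_\nu\qquad(\mu,\nu\in\M,\ \la\in Q(\mu)\cap Q(\nu)).\]
\end{defn}

The diagram $\underline\mu\la\overline\nu$ has degree $\deg(\mu,\la)+\deg(\nu,\la)$. It vanishes outside $Q(\la)$, and its value at $\la$ is a unit. By triangularity with respect to $\ell$, the arc diagrams form a $\ZZ[t^{\pm1}]$-basis of $\A$. That their $\ZZ[t]$-span is closed under multiplication is part of the next theorem.

\section{The isomorphism between Hecke categories and arc algebras}

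By Proposition~\ref{cups}, $V(B_\mu)$ has a basis indexed by $Q(\mu)$. So $V$ turns a morphism $B_\nu\to B_\mu$ into a function on $Q(\mu)\cap Q(\nu)$, and composition becomes the product of $\A$.

\begin{thm}\label{iso}
For $\la\in Q(\mu)$, the functor $V$ sends the light leaf $B_\mu\to B_\la$ to $D^\la_\mu$ and its dual to $D^\mu_\la$. It induces an isomorphism of graded $\ZZ[t]$-algebras $\HH_{(W,P)}\to\KK_{(W,P)}$.
\end{thm}
\begin{proof}
Crossings between reduced words act as the identity on the bases indexed by endpoints, so we may ignore them. Fix $\ka\in Q(\mu)\cap Q(\la)$. We claim that the values at $\ka$ of the leaf and its dual are
\begin{equation}\label{steps}
\prod_{i\,:\,x_i(\la)=-1}\big(t\,x_i(\ka)\big)^{-1}\qquad\text{and}\qquad\prod_{i\,:\,y_i(\la)=1}t\,y_i(\ka).
\end{equation}
Write $\mu=\mu'-\alpha$, with last step $k$. By Proposition~\ref{key}(2) we have $\ka'\in Q(\la')$, so induction gives the values at $\ka'$ of the previous leaf and its dual. No other intermediate weight contributes, because $\ka'$ is the only element of $\{\ka,s\ka\}$ in $Q(\mu')$. It remains to find the factor contributed by the last step.
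\begin{itemize}
\item For U1, both factors are $1$.
\item For U0, we have $\ka=\ka'$ by Proposition~\ref{key}(2). The spot gives $1$ and its dual gives $t\,y_k(\ka)$.
\item For D0, the fork gives $(t\,x_k(\ka))^{-1}$ and its dual gives $1$.
\item For D1, we have $\la'=\la-\alpha$. The predecessor of $\ka'\in Q(\la')$ is the unique element of $\{\ka,s\ka\}\cap Q(\la)$, which is $\ka$. So the spot does not kill the path, and the two factors are $(t\,x_k(\ka))^{-1}$ and $t\,y_k(\ka)$.
\end{itemize}
This proves \eqref{steps}, and Proposition~\ref{cups}(2) converts it into \eqref{formula}.

The double leaves span $\HH_{(W,P)}$ by (H1). They are sent to the arc diagrams, which are linearly independent and have the same degrees. Hence $V$ is injective with image $\KK_{(W,P)}$.
\end{proof}

From now on we identify the two algebras and write $\HH$ for both. The algebra $\HH$ is non-negatively graded, and its degree zero part is spanned by the $\one_\mu$. So over any field the $B_\mu$ are indecomposable, and the $p$-Kazhdan--Lusztig polynomial of $(\la,\mu)$ is $q^{\deg(\mu,\la)}$ for $\la\in Q(\mu)$ and $0$ otherwise. By (H1), $\HH$ is the basic algebra of $\N$ for every simply laced Hermitian symmetric pair.

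Let $\la\in Q(\mu)$. We say that $\beta\in F(\mu,\la)$ is {\sf outer} if it has no parent in $F(\mu,\la)$. By (P2), this is equivalent to $\la\in Q(\mu+\beta)$. In that case $F(\mu+\beta,\la)=F(\mu,\la)\setminus\{\beta\}$ by (P1). Any element of maximal height in $F(\mu,\la)$ is outer.

\begin{cor}\label{gen}
If $\beta\in F(\mu,\la)$ is outer, then $D^\la_\mu=D^\la_{\mu+\beta}D^{\mu+\beta}_\mu$. Hence $\HH$ is generated over $\ZZ[t]$ by the idempotents and the degree one elements $D^{\mu+\beta}_\mu$ and $D^\mu_{\mu+\beta}$.
\end{cor}
\begin{proof}
By Proposition~\ref{key}(3), the part of $\one_\la\HH\one_\mu$ of degree $\deg(\mu,\la)$ is spanned by $D^\la_\mu$. Both sides lie in it, and they have the same value at $\la$. The second statement follows by induction and duality.
\end{proof}

\section{The quiver and relations}

For cups $\gamma,\delta$ of the same weight, write $\delta\succeq\gamma$ if $\delta$ is one of $\gamma,\pi(\gamma),\pi^2(\gamma),\dots$. The following is Theorem B.

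\begin{thm}\label{pres}
The $\ZZ[t]$-algebra $\HH$ is generated by orthogonal idempotents $\one_\mu$, for $\mu\in\M$, and arrows
\[D^{\mu+\beta}_\mu=\one_{\mu+\beta}D^{\mu+\beta}_\mu\one_\mu,\qquad D^\mu_{\mu+\beta}=\one_\mu D^\mu_{\mu+\beta}\one_{\mu+\beta}\qquad(\beta\in C(\mu)),\]
subject to the following relations and their duals. Throughout, $\beta\in C(\mu)$ and $\la=\mu+\beta$.

\smallskip\noindent{\bf The self-dual relation.}
\begin{equation}\label{selfdual}
D^\la_\mu D^\mu_\la=(-1)^{b(\beta)-1}\Big(t\one_\la+\sum_{\gamma\in C(\la)\setminus C(\mu)}\ \sum_{\delta\succeq\gamma}(-1)^{b(\delta)}D^\la_{\la+\delta}D^{\la+\delta}_\la\Big).
\end{equation}
{\bf The commuting relations.} If $\gamma\in C(\mu)\setminus\{\beta\}$ and neither of $\beta,\gamma$ is the parent of the other, then
\begin{equation}\label{commuting}
D^{\la+\gamma}_{\la}D^{\la}_\mu=D^{\la+\gamma}_{\mu+\gamma}D^{\mu+\gamma}_\mu,\qquad
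D^{\mu+\gamma}_\mu D^\mu_{\la}=D^{\mu+\gamma}_{\la+\gamma}D^{\la+\gamma}_{\la}.
\end{equation}
{\bf The non-commuting relation.} If $\delta=\pi(\beta)=\beta+\gamma_1+\gamma_2$ as in \eqref{parent}, with $\hgt\gamma_1\geq\hgt\gamma_2$, then
\begin{equation}\label{noncommuting}
D^{\mu+\delta}_\mu D^\mu_\la=D^{\mu+\delta}_{\la+\gamma_1}D^{\la+\gamma_1}_\la .
\end{equation}
{\bf The adjacent relation.} If $\gamma\in C(\la)\setminus C(\mu)$ and $\nu=\la+\gamma$, then
\begin{equation}\label{adjacent}
D^\nu_\la D^\la_\mu=\begin{cases}(-1)^{b(\delta)-b(\gamma)}D^\nu_{\mu+\delta}D^{\mu+\delta}_\mu&\text{if $\delta=\pi(\beta)$ exists and }\delta-\beta-\gamma\in C(\nu),\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}

\begin{proof}
We first verify the relations in $\HH$. Their duals follow by applying $*$.

\smallskip\noindent{\bf Proof of the self-dual relation.}
For $\delta\in C(\la)$, let $X_\delta$ be the function on $Q(\la)$ that equals $t$ where $\delta$ is clockwise and $0$ elsewhere. Put $X_{\pi(\delta)}=0$ if $\delta$ has no parent. By \eqref{formula} and (P2),
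\begin{equation}\label{loop}
D^\la_{\la+\delta}D^{\la+\delta}_\la=(-1)^{b(\delta)-1}(X_\delta-X_{\pi(\delta)}).
\end{equation}
So the inner sum in \eqref{selfdual} telescopes to $-X_\gamma$. The degree two part of $\one_\la\HH\one_\la$ is spanned by $t\one_\la$ and the elements \eqref{loop}, and therefore consists of affine functions on the cube $Q(\la)$.

The function $(-1)^{b(\beta)-1}D^\la_\mu D^\mu_\la$ equals $t(\ka,\beta)$ on $Q(\mu)\cap Q(\la)$ and $0$ elsewhere. By (P3), its value is $t$ at $\la$, is $t$ at $\la+\gamma$ for $\gamma$ old, and is $0$ at $\la+\gamma$ for $\gamma$ new. Being affine, it equals $t-\sum_{\gamma\text{ new}}X_\gamma$. This is \eqref{selfdual}.

If $\gamma\ne\gamma'$ are new, this function is non-zero at $\la+\gamma+\gamma'$. So (P3) also shows that, when $\pi(\beta)$ exists, $\gamma_1$ and $\gamma_2$ are the only new cups.

\smallskip\noindent{\bf Proof of the other relations.}
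Each is an equation in degree two between distinct vertices. By Lemma~\ref{degtwo}, this graded piece is zero or is spanned by a single arc diagram, with middle weight $\ka$ say. It therefore suffices to compare values at $\ka$.

For \eqref{commuting}, we have $\ka=\mu+\beta+\gamma$. This weight lies in $Q(\mu)$, $Q(\mu+\beta)$ and $Q(\mu+\gamma)$, and the two sides have the same factors in \eqref{formula}.

For \eqref{noncommuting}, we have $\ka=\mu+\delta$. Here $(\ka,\beta)=-1$, while $\ka$ pairs to $1$ with $\delta$, $\gamma_1$ and $\gamma_2$. The two values are $(-t)^{1-b(\delta)+b(\beta)}$ and $(-t)^{2-b(\gamma_1)-b(\gamma_2)}$. They agree because $b(\delta)=b(\beta)+b(\gamma_1)+b(\gamma_2)-1$.

For \eqref{adjacent}, suppose that the left side is non-zero. Then $\ka$ exists and lies in $Q(\la)$. We have $\nu\notin Q(\mu)$ by (P3), and $\mu\notin Q(\nu)$ by length. So $\ka=\mu+\delta=\nu+\gamma'$ with $\delta\in C(\mu)$ and $\gamma'\in C(\nu)$. As $\delta\neq\beta$, (P2) gives $\delta=\pi(\beta)$, and we are in the first case. In that case $\{\gamma,\gamma'\}=\{\gamma_1,\gamma_2\}$, and the values at $\ka=\mu+\delta$ of the two products are
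\[(-t)^{1-b(\gamma)}\,t^{1-b(\beta)}\qquad\text{and}\qquad t^{b(\gamma')}(-t)^{1-b(\delta)}.\]
Their ratio is $(-1)^{b(\delta)-b(\gamma)}$, as required.

We record one consequence.
\begin{itemize}
\item[(P4)] If a new cup $\gamma$ of $\la=\mu+\beta$ has an old parent $\theta$, then $\hgt\theta>\hgt\beta$.
\end{itemize}
Indeed, $\la+\theta$ lies in $Q(\mu)$, $Q(\la)$ and $Q(\la+\gamma)$, so the left side of \eqref{adjacent} is non-zero there. Hence $\delta=\pi(\beta)$ exists and $\la+\theta\in Q(\mu+\delta)$. Since $F(\mu,\la+\theta)=\{\beta,\theta\}$, (P2) forces $\theta=\pi(\delta)$.

\smallskip\noindent{\bf Completeness of the relations.}
Let $\widetilde\HH$ be the algebra defined by the presentation. It surjects onto $\HH$ by Corollary~\ref{gen}. We write $u_\beta=D^\mu_{\mu+\beta}$ and $d_\beta=D^{\mu+\beta}_\mu$ when the vertex is clear.

\smallskip\noindent{\it Step 1.} Define $U^\mu_\la\in\widetilde\HH$, for $\la\in Q(\mu)$, by $U^\la_\la=\one_\la$ and $U^\mu_\la=u_\beta U^{\mu+\beta}_\la$ for an outer cup $\beta\in F(\mu,\la)$. We check by induction that the choice does not matter. Let $\beta$ have maximal height and let $\gamma$ be another outer cup. Neither is the parent of the other. The cup $\beta$ has maximal height in $F(\mu+\gamma,\la)$, so $\la\in Q(\mu+\beta+\gamma)$, and hence $\gamma$ is outer in $F(\mu+\beta,\la)$. Both choices give $u_\beta u_\gamma U^{\mu+\beta+\gamma}_\la$, by the dual of \eqref{commuting}.

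\smallskip\noindent{\it Step 2.} Fix $\la$. Let $M$ be the quotient of $\widetilde\HH\one_\la$ by all paths through a vertex shorter than $\la$. Let $M'$ be the $\ZZ[t]$-span of the images $v_\mu$ of the $U^\mu_\la$. We claim that $M=M'$. Suppose that the graded pieces $M_0,\dots,M_k$ lie in $M'$. It suffices to show that each arrow sends each $v_\rho$ of degree $k$ into $M'$.

First consider $u_\beta v_{\mu+\beta}$. We fix $\mu$ and use downward induction on $\hgt\beta$. Put $F=F(\mu+\beta,\la)$.
\begin{itemize}
\item If all cups in $F$ are old, then $F(\mu,\la)=F\cup\{\beta\}$ and $\beta$ is outer. So $u_\beta v_{\mu+\beta}=v_\mu$.
\item Suppose some new $\gamma\in F$ is outer, so that $v_{\mu+\beta}=u_\gamma v'$. By the dual of \eqref{adjacent}, $u_\beta u_\gamma v'$ is zero or lies in $u_{\pi(\beta)}M_k$. Induction applies.
\item Otherwise $F$ contains new cups, and none of them is outer. A new cup of maximal height in $F$ has an old parent in $F$, which is higher than $\beta$ by (P4). So a cup $\theta$ of maximal height in $F$ is higher than $\beta$. It is outer, and therefore old. Then $u_\beta v_{\mu+\beta}=u_\beta u_\theta v'=u_\theta u_\beta v'\in u_\theta M_k$, and induction applies.
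\end{itemize}

Now consider $d_\gamma v_\mu$, by induction on $\ell(\mu)$. It is zero if $\mu=\la$. Otherwise $v_\mu=u_\beta v'$. Relations \eqref{selfdual}, \eqref{commuting}, \eqref{noncommuting} and their duals rewrite $d_\gamma u_\beta$ in terms of $t$ and products of the forms $ud$, $uu$ and $dd$. Applied to $v'$, the term $t$ gives an element of $M'$, and so do $ud$ and $uu$ by the previous paragraph. The product $dd$ passes through a vertex shorter than $\mu$, so induction applies. This proves the claim.

\smallskip\noindent{\it Step 3.} By Step 2 and its dual, $\widetilde\HH\one_\la\widetilde\HH$ is spanned by the products $U^\mu_\la(U^\nu_\la)^*$ modulo paths through shorter vertices. By induction on $\ell(\la)$, these products span $\widetilde\HH$. They map to the basis of arc diagrams, so $\widetilde\HH\to\HH$ is an isomorphism.
\end{proof}

\section{Submodule structure of Verma modules}

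Fix $\la\in\M$. The diagrams $\underline\mu\ka\overline\la$ with $\ka\ne\la$ span the kernel of evaluation at $\la$ on $\HH\one_\la$, which is a left submodule. The quotient is the {\sf Verma module} $\Delta(\la)$. It has a basis $\{v_\mu\mid\la\in Q(\mu)\}$, where $v_\mu$ is the image of $D^\mu_\la$.

Define a directed graph $\Gamma(\la)$ on $\{\mu\mid\la\in Q(\mu)\}$. There is an edge $\mu\to\nu$ when $\mu$ and $\nu$ are joined by an arrow of the quiver and $\deg(\nu,\la)=\deg(\mu,\la)+1$. The following is Theorem C.

\begin{thm}
Over a field, with $t=0$, the submodules of $\Delta(\la)$ are the spans of the sets $\{v_\mu\mid\mu\in Z\}$, where $Z$ contains the head of every edge of $\Gamma(\la)$ whose tail it contains.
\end{thm}
\begin{proof}
Let $D^\nu_\mu$ be an arrow, and evaluate at $\la$. If $\la\notin Q(\nu)$, then $D^\nu_\mu v_\mu=0$. Otherwise \eqref{formula} gives $D^\nu_\mu v_\mu=\pm t^jv_\nu$, where $2j=\deg(\mu,\la)+1-\deg(\nu,\la)$. At $t=0$, the arrow therefore sends $v_\mu$ to $\pm v_\nu$ if $\mu\to\nu$ is an edge, and to zero if not. Each $\one_\mu\Delta(\la)$ has dimension at most one, so every submodule is spanned by basis vectors. Corollary~\ref{gen} completes the proof.
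\end{proof}

\section{Hermitian symmetric pairs and Khovanov arc algebras}

Put $\Omega=\ZZ[\sqrt{-1}][\tau^{\pm1}]$, where $\tau^2=t$. We shall compare lattices by means of the following lemma.

\begin{lem}\label{lattice}
Let $M\subseteq M'$ be a degree-preserving inclusion of free graded $\ZZ[t]$-modules with the same finite graded rank. Suppose that $M'\subseteq\Omega^N$ and that a basis of $M$ is an $\Omega$-basis of $\Omega^N$. Then $M=M'$.
\end{lem}
\begin{proof}
In homogeneous bases, the determinant of the inclusion has degree zero, so it is an integer. It divides a unit of $\Omega$, so it is $\pm1$.
\end{proof}

\subsection{Morphism spaces and circles}

\begin{prop}\label{tensor}
Let $(W,P)$ be a simply laced Hermitian symmetric pair, and suppose that $Q(\mu)\cap Q(\nu)$ is non-empty. Then $\one_\mu\HH\one_\nu$ contains a unique arc diagram $\underline\mu\la\overline\nu$ of minimal degree, and this freely generates it over $\bigotimes_C\FA$. Here $C$ runs over the circles of $(\mu,\nu)$. The variable $X_C$ acts by the function that is $0$ where $C$ is oriented as in $\la$, and $t$ elsewhere.
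\end{prop}
\begin{proof}
Call a path {\sf closed} if it ends at $\Lambda$. We claim that if a word $\underline u$ has closed paths, then their defects have generating function $q^d(1+q^2)^c$ for some $d$ and $c$, and some morphism $B_{\underline u}\to B_\Lambda$ of degree $d$ is non-zero on all of them. We use induction on the length of $\underline u$, and we commute letters freely.

Suppose $\underline u$ contains $ss$, and replace this by $s$. Each closed path of the shorter word comes from two closed paths of $\underline u$, whose defects differ from its own by $1$ and $-1$. We compose with a fork.

Suppose $\underline u$ contains $srs$ with $m_{sr}=3$, and replace this by $s$. In any $s$-orbit $\{\eta,s\eta\}$ with $(\eta,\alpha_s)=1$, we have $(\eta,\alpha_r)\in\{0,-1\}$. So exactly one of the two weights has non-zero pairing with $\alpha_r$. Applying $r$ to it gives a weight orthogonal to $\alpha_s$, so every path is stationary at $r$. Hence the paths of the two words correspond bijectively, with equal defects. We compose with a spot on $r$ and a fork.

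If neither move is available, then $\underline u$ is a reduced word for a fully commutative element \cite{St1}. Since it has paths, no equivalent word begins in $S_P$, so it is a reduced word for a weight $\rho$. It has one closed path, and we take $D^\Lambda_\rho$. This proves the claim.

Apply the claim to the word for $\nu$ followed by the reverse of the word for $\mu$. Its closed paths correspond to $Q(\mu)\cap Q(\nu)$, with defects $\deg(\mu,-)+\deg(\nu,-)$. Now bend the strands of $\mu$ upwards, using dual spots followed by dual forks. By Proposition~\ref{local}, this gives a nowhere vanishing element of $\one_\mu\HH\one_\nu$ of degree $d$. So the unique arc diagram of degree $d$ vanishes nowhere, and its values are units by \eqref{formula}.

By Lemma~\ref{circles}, $c$ is the number of circles. Each $X_C$ is the restriction of $X_\beta$ or $t-X_\beta$ for a cup $\beta$ of $\mu$ on $C$, and these lie in $\one_\mu\HH\one_\mu$ by \eqref{loop}. The products of $\underline\mu\la\overline\nu$ with squarefree monomials in the $X_C$ have graded rank $q^d(1+q^2)^c$. They form an $\Omega$-basis of the functions on $Q(\mu)\cap Q(\nu)$. Now apply Lemma~\ref{lattice}.
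\end{proof}

\subsection{The pairs which are not simply laced}
The remaining Hermitian symmetric pairs are $(B_n,B_{n-1})$ and $(C_n,A_{n-1})$. We define $\N$, paths and $V$ as in Section~\ref{hecke}, taking the $\alpha_s$ to be the simple roots of type $B_n$ and $C_n$ respectively, and reading $(\la,\alpha_s)$ as $\alpha_s(\la)$. All these pairings lie in $\{0,\pm1\}$, and reduced words for a weight again differ by commutations. Statements (H1) and (H2), and the proof of Proposition~\ref{local}, apply unchanged.

Let $(\widetilde W,\widetilde P)$ be $(A_{2n-1},A_{2n-2})$ or $(D_{n+1},A_n)$ respectively, with anti-spherical category $\widetilde\N$. For $t=0$ and over a field, the next result is in \cite{BDHN}.

\begin{prop}\label{fold}
The additive Karoubi envelopes of $\N$ and $\widetilde\N$ are equivalent as graded $\ZZ[t]$-linear categories.
\end{prop}
\begin{proof}
We first show, for any Hermitian symmetric pair and any two words, that $V$ sends the double leaves to a $\ZZ[t^{\pm1}]$-basis of the matrices indexed by pairs of paths with a common endpoint. After $i$ steps, the leaf of a path $(\la_i)$ has replaced the first $i$ letters by a reduced word for $\la_i$, without altering the $i$th weight of the path $(\ka_i)$ to which it is applied. So it kills $(\ka_i)$ unless, for each $i$, either $\ka_i=\la_i$ or $\ell(\ka_i)<\ell(\la_i)$. Its coefficient on $(\la_i)$ itself is $\pm t^j$. The same holds for dual leaves, and the assertion follows by triangularity. In particular $V$ is faithful.

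Next we match the weights. In type $B_n$, identify $\varepsilon_1,\dots,\varepsilon_n,-\varepsilon_n,\dots,-\varepsilon_1$, in this order, with the $2n$ weights of $(A_{2n-1},A_{2n-2})$. Let $s_i$ have the lifts $\tilde s_i$ and $\tilde s_{2n-i}$. In type $C_n$, identify $(\pm\frac12,\dots,\pm\frac12)$ with a half-spin weight of $D_{n+1}$ by appending one coordinate. Let $s_n$ lift to the two fork nodes, and let $s_i$ lift to $\tilde s_i$ for $i<n$.

In both cases $(\la,\alpha_s)$ is the sum of the $(\la,\alpha_{\tilde s})$ over the lifts of $s$. At most one term is non-zero, and for that term $s\la=\tilde s\la$. Also, distinct commuting reflections have commuting lifts. Thus the paths for a word $\w$ are the disjoint union of the paths for its lifts $\tilde{\w}$, with the same defects, and $V(B_{\w})=\bigoplus V(B_{\tilde\w})$.

By Proposition~\ref{local}, a spot, fork or commuting crossing of $\N$ acts as a matrix whose non-zero blocks are generators of $\widetilde\N$ of the same kind. Double leaves are built from these generators. So $B_{\w}\mapsto\bigoplus B_{\tilde\w}$ defines a faithful graded functor. Corresponding morphism spaces have the same graded rank, so the functor is full by Lemma~\ref{lattice}. Every word for $\widetilde W$ is a lift of some word for $W$, and the result follows.
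\end{proof}

Propositions~\ref{tensor} and~\ref{fold} prove part (1) of Theorem A.

\subsection{Khovanov arc algebras}
Let $(W,P)=(S_{m+n},S_m\times S_n)$, with the conventions of Example~\ref{typeA}, and put $N=m+n$. Give $\FA$ the comultiplication
\[1\mapsto X\otimes1+1\otimes X-t(1\otimes1),\qquad X\mapsto X\otimes X,\]
as in \cite{Kho}. The {\sf closure} of a weight is $\cl(\la)=\vee^m\la\wedge^n$. Its cup diagram has $2N$ vertices and no rays. It consists of the cups of $\la$ together with cups that meet the added vertices.

Let $H_{\mu\nu}$ be the tensor product of one copy of $\FA$ for each circle of $\underline{\cl(\mu)}\,\overline{\cl(\nu)}$. If there are $c$ circles, we place $1^{\otimes c}$ in degree $N-c$. Khovanov's surgery procedure makes $H=\bigoplus H_{\mu\nu}$ into a graded algebra.

Given an orientation $\ka$ of this circle diagram, give the vertex $p$ the {\sf colour} $(-1)^p$ if it is labelled $\wedge$, and $-(-1)^p$ if it is labelled $\vee$. The colour is constant on each circle. For $h\in H_{\mu\nu}$, define $h(\ka)$ by setting $X=t$ on circles of colour $+$ and $X=0$ on circles of colour $-$. The idempotents $e_+=X/t$ and $e_-=1-X/t$ have coproducts $\pm t\,e_\pm\otimes e_\pm$. Hence, for $h\in H_{\mu\nu}$ and $h'\in H_{\nu\rho}$,
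\begin{equation}\label{lee}
(hh')(\ka)=h(\ka)\,h'(\ka)\,t^{a_+}(-t)^{a_-}
\end{equation}
if $\ka$ orients $\underline{\cl(\nu)}$, and $(hh')(\ka)=0$ otherwise. Here $a_\pm$ is the number of surgeries that split a circle of colour $\pm$.

It follows that the elements vanishing at every orientation of the form $\cl(\la)$ make up an ideal. We define $\KK^t_{m,n}$ to be the quotient of $H$ by this ideal.

The weight $\cl(\la)$ orients the circle diagram exactly when $\la\in Q(\mu)\cap Q(\nu)$. In that case every circle through an added vertex is anticlockwise, and the remaining circles may be oriented freely. So the quotient of $H_{\mu\nu}$ is zero if there is no such $\la$, and otherwise it specialises $X$ to $0$ or $t$ on each circle through an added vertex. Therefore $\KK^t_{m,n}$ is free over $\ZZ[t]$, and at $t=0$ it is the extended Khovanov arc algebra as defined in \cite[Section 4]{BS}. The degree of a basis diagram there is its number of clockwise cups and caps \cite[Section 2]{BS}. Thus $\one_\mu\KK^t_{m,n}\one_\nu$ has the same graded rank as $\one_\mu\HH\one_\nu$.

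\begin{thm}
There is an isomorphism of graded $\ZZ[t]$-algebras $\KK^t_{m,n}\cong\HH_{(S_{m+n},S_m\times S_n)}$. It sends the degree one diagrams to the arrows of the quiver, up to sign.
\end{thm}
\begin{proof}
Put $\tau_+=\tau$ and $\tau_-=\sqrt{-1}\,\tau$, so that $\tau_\pm^2=\pm t$. For a cup or circle $Y$, let $\tau_Y$ be $\tau_\pm$ according to its colour in $\cl(\la)$. For $\la\in Q(\mu)\cap Q(\nu)$ set
\[\omega_{\mu\nu}(\la)=\prod_{C}\tau_C^{\,k_C-1},\qquad g_\mu(\la)=\prod_{\gamma}\tau_\gamma^{\,b(\gamma)}.\]
Here $C$ runs over the circles of $\underline{\cl(\mu)}\,\overline{\cl(\nu)}$, with $2k_C$ vertices on $C$, and $\gamma$ runs over the cups of $\cl(\mu)$. Define a map from $\KK^t_{m,n}$ to $\A\otimes_{\ZZ[t^{\pm1}]}\Omega$ by
\[\Psi(h)(\la)=h(\cl(\la))\,\omega_{\mu\nu}(\la)\,g_\mu(\la)\,g_\nu(\la)^{-1}\qquad(h\in H_{\mu\nu}).\]
It is injective by the definition of $\KK^t_{m,n}$.

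Fix a colour. Suppose that it occurs on $2k$ vertices, and on $c_{\mu\nu}$ circles of the diagram for $(\mu,\nu)$. There are $k$ surgeries of this colour, and each split or merge changes the number of circles by one. So the number $a$ of splits satisfies
\[2a=(k-c_{\mu\nu})+(k-c_{\nu\rho})-(k-c_{\mu\rho}).\]
Hence $\omega_{\mu\nu}\omega_{\nu\rho}=t^{a_+}(-t)^{a_-}\omega_{\mu\rho}$. By \eqref{lee}, $\Psi$ is an algebra homomorphism.

Let $\beta=(p,q)$ be a cup of $\mu$, and let $\nu=\mu+\beta$. Fewer than $m$ symbols $\wedge$ precede $\beta$, so in $\cl(\mu)$ it lies directly inside some cup $(p',q')$. In $\cl(\nu)$ these two cups are replaced by $(p',p)$ and $(q,q')$, and the others are unchanged. The four cups form one circle, and all other circles have two vertices. Therefore
\[\omega_{\mu\nu}=\tau_\beta,\qquad g_\mu g_\nu^{-1}=\tau_\beta^{\,q-p}=\tau_\beta^{\,2b(\beta)-1}.\]
The exponent is $\ell(\mu)-\ell(\nu)$, and all weights are connected by such moves. So $\Psi$ preserves degrees, where $\deg\tau=1$.

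The degree one diagrams in $H_{\mu\nu}$ and $H_{\nu\mu}$ are sent to $\tau_\beta^{2b(\beta)}$ and $\tau_\beta^{2-2b(\beta)}$. Since $\tau_\beta^2=(-1)^p\,t(\la,\beta)$, these are $\pm D^\mu_\nu$ and $\pm D^\nu_\mu$. By Corollary~\ref{gen}, the image of $\Psi$ contains $\HH$. The graded ranks agree, so the image equals $\HH$ by Lemma~\ref{lattice}.
\end{proof}

This proves part (2) of Theorem A.

\begin{rmk}
The element $\sqrt{-1}$ occurs only in the auxiliary ring $\Omega$, and the isomorphism is defined over $\ZZ[t]$. The signs attached to $D^\mu_\nu$ and $D^\nu_\mu$ may differ. The scalars $\sqrt{-1}$ in \cite{BDHS} serve to treat the two arrows symmetrically.
\end{rmk}

\end{document}
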